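# Existence and Exclusion of Stationary Dark-Antidark Soliton Arrays in Two-Component Bose-Einstein Condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We present exact results on stationary arrays of dark-antidark solitons (DADs) in trapped, miscible two-component Bose-Einstein condensates. Earlier computations found sorted arrays, whose dark solitons all belong to one component, and suggested that alternating arrays cannot be stationary. We prove that the latter is false in general. For the $^{87}$Rb mixture in which DAD arrays were observed, sufficiently weak harmonic traps support stationary alternating arrays of any given length. It suffices that both components are present at the trap center, with the $|2,-2\rangle$ one making up at least a quarter of the density there. These arrays are local energy minimizers, and those with three or more DADs are exponentially unstable. By contrast, when the chemical potentials are nearly equal and the interspecies coupling is the smallest one, DADs of opposite type are never neighbors in a stationary state. Moreover, we construct sorted arrays for every soliton number $N$, every miscible coupling and all atom numbers. When nondegenerate and stable, they have exactly $N$ anomalous modes.

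## I. Introduction

Atomic Bose-Einstein condensates (BECs) allow solitary waves to be prepared and followed with great control [1,2]. In a single component, the confinement of a trap balances the mutual repulsion of dark solitons. The resulting stationary arrays carry one negative-energy, or anomalous, mode per soliton [3,4].

Mixtures support a wider family of waves, including dark-bright solitons [5]. In a miscible mixture, a notch in one component can be filled by a hump standing on the finite background of the other. Such dark-antidark solitons (DADs), and the closely related magnetic solitons, were predicted in Refs. [6–8] and observed in Refs. [9–11]. They come in two types, according to which component is dark.

Katsimiga *et al.* [12] produced both sorted and alternating DAD arrays in $^{87}$Rb. Numerically, they obtained stationary sorted arrays of two, three and six DADs, each with as many anomalous modes as solitons. They found no stationary alternating array, proposed that none exists, and left an analytical explanation open. More recently, Röhrs, Qu and Bisset [13] computed the interaction of two opposite DADs in a uniform symmetric mixture. It has an equilibrium only at zero separation. Trapped states with nodes in both components are known from the linear limit [14,15], but having nodes does not imply having antidark humps. To our knowledge, the existence of stationary alternating arrays has remained undecided.

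Here we show that the answer depends on the mixture. Alternation is impossible near equal chemical potentials when the interspecies coupling is the smallest one (Theorem 2). However, one type of DAD can carry an *excess* of atoms, which reverses the force that the trap exerts on it. Our central result is that this yields stationary alternating arrays of arbitrary length (Theorem 3), in particular for the scattering lengths of the experiment in Ref. [12] (Theorem 4). We also extend the sorted arrays and their mode count to all $N$ (Theorem 1).

Section II sets up the model. Section III treats sorted arrays and Sec. IV alternating ones. Section V summarizes the results and lists open questions.

## II. Theoretical framework

We use the dimensionless Gross-Pitaevskii equations of Ref. [12], with lengths rescaled by $\sqrt2$:
$$
i\partial_t\psi_j=\Big[-\partial_x^2+V(x)-\mu_j+\sum_k g_{jk}|\psi_k|^2\Big]\psi_j,\qquad j=A,B. \tag{1}
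$$
Write $g_A=g_{AA}$, $g_B=g_{BB}$ and $g=g_{AB}$. Throughout, the mixture is repulsive and miscible: $g_A,g_B>0$ and $0<g<\sqrt{g_Ag_B}$. We set
$$
G=\begin{pmatrix}g_A&g\\ g&g_B\end{pmatrix},\qquad D=\det G>0,\qquad Q(p,q)=\tfrac12\big(g_Ap^2+2gpq+g_Bq^2\big).
$$
The trap $V\ge0$ is continuous and tends to infinity. It is a single well, i.e., nonincreasing up to some point and nondecreasing after it.

A localized stationary state carries no current, so each component is real up to a constant phase. The real profiles $(u,v)$ satisfy
$$
u''=(V-\mu_A+g_Au^2+gv^2)u,\qquad v''=(V-\mu_B+gu^2+g_Bv^2)v. \tag{2}
$$
We write these equations as $L_Au=0$ and $L_Bv=0$, where $L_A=-\partial_x^2+V-\mu_A+g_Au^2+gv^2$, and similarly for $L_B$. Their solutions are the critical points of
$$
F(u,v)=\int\big[u'^2+v'^2+(V-\mu_A)u^2+(V-\mu_B)v^2+Q(u^2,v^2)\big]dx
$$
on $\mathcal H^2$. The space $\mathcal H=\{u\in H^1:\int Vu^2<\infty\}$ embeds compactly in $L^2$ and $L^\infty$.

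Stationary profiles and their derivatives vanish at infinity, and a nontrivial component has only simple zeros. The maximum principle gives $g_Au^2\le\mu_A$ if $u\not\equiv0$. Also $\int(u'^2+Vu^2+g_Au^4)\le\mu_A\int u^2$, which bounds $u$ in $\mathcal H$ in terms of $\mu_A$. The same holds for $v$.

Two standard tools will be needed. First, $F$ is strictly convex in the densities $(u^2,v^2)$ (cf. Ref. [17]). Its nonnegative minimizer, with or without prescribed zeros, is therefore unique. The unconstrained minimizer is the *ground state* $(u_0,v_0)$. Expanding $Q$ about any stationary state gives
$$
F(\tilde u,\tilde v)-F(u,v)=\langle\tilde u,L_A\tilde u\rangle+\langle\tilde v,L_B\tilde v\rangle+\int Q(\tilde u^2-u^2,\tilde v^2-v^2). \tag{3}
$$
In particular, a stationary state with $u,v>0$ is the ground state.

Second, for nonnegative pairs $w=(u,v)$ and $\tilde w=(\tilde u,\tilde v)$, define
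$$
w\wedge\tilde w=(\min(u,\tilde u),\max(v,\tilde v)),\qquad w\vee\tilde w=(\max(u,\tilde u),\min(v,\tilde v)).
$$
This exchange affects only the term $gu^2v^2$ in the sum of the two energies, and does not increase it. Hence, on any interval,
$$
F(w\wedge\tilde w)+F(w\vee\tilde w)\le F(w)+F(\tilde w). \tag{4}
$$

**Definition.** A zero $x$ of $u$ is a *DAD of type A* if $|v(x)|>v_0(x)$, where the ground state is taken at the same chemical potentials. Type B is defined with the components exchanged. An *array of $N$ DADs* is a stationary state in which $uv$ has exactly $N$ zeros, each of them a DAD. It is *sorted* if all have the same type, and *alternating* if neighbors always have opposite types.

Perturbing a stationary state by $y+iz$ gives the Bogoliubov-de Gennes (BdG) system
$$
\partial_ty=L_-z,\quad \partial_tz=-L_+y,\qquad L_-=\mathrm{diag}(L_A,L_B),\quad L_+=L_-+2T^*GT, \tag{5}
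$$
where $Ty=(uy_A,vy_B)$. Number-conserving perturbations lie in $\mathcal Y=\{y:y_A\perp u,\ y_B\perp v\}$. If neither component is trivial, Sturm's theorem shows that $L_-$ is invertible on $\mathcal Y$ and has one negative eigenvalue for each zero of $u$ and of $v$.

## III. Sorted dark-antidark solitons: Existence and anomalous modes

**Theorem 1.** *For every $N\ge1$ and all atom numbers $\mathcal N_A,\mathcal N_B>0$, there are $\mu_A,\mu_B$ and a stationary state with $\int u^2=\mathcal N_A$ and $\int v^2=\mathcal N_B$ such that:*

*(i) $u$ has exactly $N$ zeros, and $|u|<u_0$ and $v>v_0$ everywhere, so the state is a sorted array of $N$ DADs;*

*(ii) the restriction of $L_+$ to $\mathcal Y$ has exactly $N$ nonpositive eigenvalues.*

*Proof. Existence.* We optimize over potentials instead of wavefunctions, an instance of Toland duality [18]. A related functional was used for a focusing problem in Ref. [19].

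For $W\in L^2(\mathbb R)$, let $e_n(W)$ be the eigenvalue of $-\partial_x^2+V+W$ whose eigenfunction has $n$ zeros. It is simple, hence analytic in $W$. It is also weakly continuous in $W$, because $\{\phi^2:\|\phi\|_{\mathcal H}\le1\}$ is precompact in $L^2$. The min-max principle gives $e_n(W)\le C(1+\|W\|_2)$. Consequently
$$
\Lambda(W)=\mathcal N_A\,e_N(W_A)+\mathcal N_B\,e_0(W_B)-\tfrac12\langle W,G^{-1}W\rangle
$$
attains its maximum over $W=(W_A,W_B)\in L^2\times L^2$.

At a maximizer, let $\mu_A=e_N(W_A)$ and $\mu_B=e_0(W_B)$. Let $u$ and $v>0$ be the corresponding eigenfunctions, normalized to $\mathcal N_A$ and $\mathcal N_B$. The first variation of $\Lambda$ gives $W=G(u^2,v^2)^T$. Thus $(u,v)$ solves Eq. (2), and $u$ has exactly $N$ zeros.

*Antidark property.* We have $L_B\ge0$. Also $L_A\ge0$ on functions vanishing at the zeros of $u$, since $|u|$ is a positive Dirichlet zero mode on each nodal interval. By Eq. (3), $w=(|u|,v)$ minimizes $F$ among pairs with those zeros.

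Let $w_0=(u_0,v_0)$. The pair $w\wedge w_0$ also has those zeros, and $F(w\vee w_0)\ge F(w_0)$. Equation (4) and uniqueness force $w\wedge w_0=w$, that is, $|u|\le u_0$ and $v\ge v_0$. In particular $u_0>0$.

The difference $d=v-v_0\ge0$ obeys $d''=c(x)d+g(u^2-u_0^2)v$ with a continuous $c$. The last term is nonpositive and not identically zero, so $d>0$ by the strong maximum principle. The same argument applies to $u_0-|u|$ on each nodal interval. This proves (i).

*Mode count.* Regard $T$ as an operator on $\mathcal Y$. By second-order perturbation theory, the $t^2$ coefficient of $\Lambda(W+t\xi)$ is $-\langle\xi,M\xi\rangle$, where
$$
M=\tfrac12G^{-1}+TL_-^{-1}T^*.
$$
Maximality gives $M\ge0$. Since $L_-^{-1}$ is compact, $M$ is Fredholm of index zero.

Let $\mathcal Y_-$ be the $N$-dimensional negative subspace of $L_-$. The pairs $(y_-,\xi)$ with $y_-\in\mathcal Y_-$ and $M\xi=Ty_-$ form a space of dimension at least $N$. For such a pair put $y=y_--L_-^{-1}T^*\xi$. Then $Ty=\frac12G^{-1}\xi$, so the map $(y_-,\xi)\mapsto y$ is injective. Moreover,
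$$
\langle y,L_+y\rangle=\langle y,L_-y\rangle+\tfrac12\langle\xi,G^{-1}\xi\rangle=\langle y_-,L_-y_-\rangle-\langle\xi,M\xi\rangle\le0 .
$$
So $L_+$ has at least $N$ nonpositive eigenvalues on $\mathcal Y$. It has at most $N$, because $\langle y,L_+y\rangle>\langle y,L_-y\rangle$ for $y\ne0$. ∎

To interpret (ii), we use the Hamiltonian-Krein index theorem [20,21]. Suppose the energy form of a linear Hamiltonian system with discrete spectrum is nondegenerate and has $n$ negative directions. Then $k_r+2k_c+2k_a=n$. Here $k_r$, $k_c$ and $k_a$ count, with multiplicity, the positive real eigenvalues, the complex quartets and the imaginary pairs of negative Krein signature.

Modulo the two phases, the number-conserving part of Eq. (5) is such a system on $\mathcal Y\times\mathcal Y$. Whenever $L_+$ is invertible on $\mathcal Y$, we obtain
$$
k_r+2k_c+2k_a=2N. \tag{6}
$$
A spectrally stable array of this kind thus has exactly $N$ anomalous modes, and each oscillatory instability uses up one of them. This is the rule observed in Ref. [12] for $N=2,3,6$.

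Theorem 1 includes the dark-bright case $v_0\equiv0$, but the background is positive once $\mathcal N_B$ is large. Indeed, $v_0\equiv0$ implies $\mu_B\le e_0(gu_0^2)\le e_0(0)+g\mu_A/g_A$. On the other hand, min-max gives $\mu_A\le e_N(0)+C\mathcal N_A+g\mu_B/g_B$. As $g^2<g_Ag_B$, these inequalities bound $\mu_B$, and hence $\mathcal N_B$, in terms of $N$ and $\mathcal N_A$.

## IV. Alternating dark-antidark solitons

### A. Exclusion near equal chemical potentials

**Theorem 2.** *Let $g<\min(g_A,g_B)$ and $\mu>e_0(0)$. There is $\delta>0$ such that, if $|\mu_A-\mu|+|\mu_B-\mu|<\delta$, no stationary state has two consecutive zeros of $uv$ that are DADs of opposite types. In particular, every DAD array is sorted.*

*Proof.* First let $\mu_A=\mu_B=\mu$. In this case we exclude such neighbors even when the hump inequalities are not strict.

The ground state is $(a\eta,b\eta)$, where $(a^2,b^2)=(g_B-g,\,g_A-g)/D$ and $\eta>0$ solves $\eta''=(V-\mu+\eta^2)\eta$. The function $\eta$ rises and then falls. Otherwise it would have a local minimum $x$ between two higher local maxima $x_\pm$. The equation would give $V(x)>V(x_\pm)$, which is impossible in a single well.

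We divide out the background, as in Ref. [22]. Set
$$
U=u/\eta,\quad Y=v/\eta,\quad p=U^2-a^2,\quad q=Y^2-b^2,\quad ds=dx/\eta^2,\quad K=\eta^6 .
$$
Equation (2) becomes
$$
U_{ss}=K(g_Ap+gq)U,\qquad Y_{ss}=K(gp+g_Bq)Y. \tag{7}
$$
The quantity $P=U_s^2+Y_s^2-KQ(p,q)$ satisfies $P_s=-K_sQ$. It vanishes at both ends of the line, since $U_s=\eta u'-u\eta'$, $Y_s=\eta v'-v\eta'$ and $KQ=\eta^2Q(u^2-a^2\eta^2,v^2-b^2\eta^2)$. Because $K$ rises and then falls,
$$
P\le0\quad\text{everywhere}. \tag{8}
$$

Suppose that a DAD of type A is followed by one of type B; the other order follows by reflection. Choose signs so that $U,Y>0$ between them. Let $s_1$ be the last point of this closed interval with $p\le0\le q$. Let $s_2\ge s_1$ be the first point from there on with $q\le0\le p$.

If $s_1=s_2$, then $p=q=0$ there and Eq. (8) gives $U_s=Y_s=0$. The solution would then be the ground state, which has no zeros. So $s_1<s_2$, and $pq>0$ on $(s_1,s_2)$. There are two cases.

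- If $p,q<0$, then $q(s_1)=p(s_2)=0$, and $U,Y$ are strictly concave by Eq. (7). Put $(\alpha,\beta)=(q,p)$.
- If $p,q>0$, then $p(s_1)=q(s_2)=0$, and $U,Y$ are strictly convex. Put $(\alpha,\beta)=(p,q)$.

In both cases $\alpha$ and $\beta$ have the same sign, $|\alpha|$ increases strictly from zero, and $|\beta|$ decreases strictly to zero. Reversing $s$ exchanges their roles, so we may assume $K(s_2)\le K(s_1)$. Then $K\ge K(s_2)$ on $[s_1,s_2]$.

Let $R\in\{U,Y\}$ be the amplitude belonging to $\alpha$, and let $g_R$ be its self-coupling. Equation (7) gives $(R_s^2)_s=K(g_R\alpha+g\beta)\alpha_s$, where $\alpha\alpha_s>0$ and $\beta\alpha_s>0$. Integrating,
$$
R_s(s_2)^2>\tfrac12K(s_2)\,g_R\,\alpha(s_2)^2=(KQ)(s_2).
$$
Thus $P(s_2)>0$, contradicting Eq. (8).

Now suppose that counterexamples exist along a sequence $(\mu_A,\mu_B)\to(\mu,\mu)$. They are bounded in $\mathcal H^2$, so a subsequence converges in $C^1_{\rm loc}$ to a stationary state. The ground states converge to $(a\eta,b\eta)$ by uniqueness. The zeros stay bounded, since each lies between two local maxima of the modulus of its component, where $V\le\mu_j$.

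In the limit we obtain points $x_1,x_2$ with
$$
u(x_1)=v(x_2)=0,\qquad |v(x_1)|\ge b\eta(x_1),\qquad |u(x_2)|\ge a\eta(x_2).
$$
They are necessarily distinct. Neither component changes sign between them, so neither vanishes there. This was excluded above. ∎

### B. Energy of isolated and neighboring DADs

To find alternating arrays we first freeze the trap at a constant value $V=\tau$. From now on, $(a^2,b^2)^T=G^{-1}(\mu_A-\tau,\mu_B-\tau)^T$, and $\tau$ is called *mixed* if both entries are positive. For mixed $\tau$ let
$$
\mathcal E_\tau(u,v)=\int\big[u'^2+v'^2+Q(p,q)\big]dx,\qquad p=u^2-a^2,\quad q=v^2-b^2 .
$$
The uniqueness property and Eq. (4) hold for $\mathcal E_\tau$ as well. Define $\sigma_A(\tau)$ as the minimum of $\mathcal E_\tau$ over nonnegative pairs with $u(0)=0$. Define $\sigma_B(\tau)$ likewise with $v(0)=0$. We call the minimizers *isolated DADs*. Also set $\gamma=g_A+g_B-2g>0$.

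**Lemma 1.** *The following statements hold, as do their counterparts with A and B exchanged.*

*(a) The minimizer for $\sigma_A$ is unique and even, with $0<u\le a$ for $x\ne0$ and $v>b$ everywhere.*

*(b) $\sigma_A$ is $C^1$ in $\tau$ and in the parameters, and $\sigma_A'(\tau)=\int(p+q)$.*

*(c) If $g\ge g_B$, then $\sigma_A'(\tau)\ge g^{-1}\int(v'/v)^2>0$.*

*(d) $\ \frac83a^3\sqrt{D/(2g_B)}\le\sigma_A\le\min\big\{\frac83a^3\sqrt{g_A/2},\ \pi(a^2+b^2)^{3/2}\sqrt{\gamma/2}\big\}$.*

*Proof.* (a) The direct method gives a minimizer. It is unique, hence even. Equation (4) with $\tilde w=(a,b)$ gives $u\le a$ and $v\ge b$. The Euler-Lagrange equations are
$$
u''=(g_Ap+gq)u\quad(x\neq0),\qquad v''=(gp+g_Bq)v. \tag{9}
$$
The first gives $u>0$ for $x\ne0$. The second gives $(v-b)''\le C(v-b)$ and $v\not\equiv b$, so $v>b$. The equilibrium $(a,b)$ of Eq. (9) is hyperbolic, so $p$, $q$, $u'$ and $v'$ decay exponentially.

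(b) Put $f=u/a$ and $h=v/b$. The admissible class is then independent of the parameters, and $\mathcal E_\tau=c\cdot m$ with
$$
c=\big(a^2,\ b^2,\ \tfrac12g_Aa^4,\ ga^2b^2,\ \tfrac12g_Bb^4\big),
$$
$$
m=\int\big(f'^2,\ h'^2,\ (f^2-1)^2,\ (f^2-1)(h^2-1),\ (h^2-1)^2\big).
$$
Let $m(c)$ be the value at the minimizer. Minimality gives
$$
(\tilde c-c)\cdot m(\tilde c)\le\sigma_A(\tilde c)-\sigma_A(c)\le(\tilde c-c)\cdot m(c).
$$
As $\tilde c\to c$, the minimizers converge weakly by uniqueness, and their energies converge. Hence $f',h',p,q$ converge strongly in $L^2$, and $m(c)$ is continuous. It follows that $\sigma_A$ is $C^1$, with $d\sigma_A=m\cdot dc$.

Multiplying the first of Eqs. (9) by $u/a^2$ and integrating, we find
$$
\frac{\partial\sigma_A}{\partial(a^2)}=\int\big[f'^2+(g_Ap+gq)(f^2-1)\big]=-\int(g_Ap+gq).
$$
Similarly, $\partial\sigma_A/\partial(b^2)=-\int(gp+g_Bq)$. Since $G\,\partial_\tau(a^2,b^2)^T=-(1,1)^T$, the formula follows.

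(c) The function $\varphi=v'/v$ satisfies
$$
\varphi'+\varphi^2=gp+g_Bq. \tag{10}
$$
Integrate and use $q>0$ to get $0<\int\varphi^2\le g\int(p+q)$.

(d) The minimum of $\int[u'^2+\frac\kappa2(u^2-a^2)^2]$ with $u(0)=0$ is $\frac83a^3\sqrt{\kappa/2}$. The inequality $Q\ge Dp^2/(2g_B)$ gives the lower bound, and the choice $v\equiv b$ gives the first upper bound.

For the second, take $(u,v)=\sqrt n(\cos\theta,\sin\theta)$ with $n=a^2+b^2$ and $\theta(0)=\pi/2$. Then $Q=\gamma q^2/2$. With $n\sin^2\theta_0=b^2$, the optimal $\theta$ has energy $4n^{3/2}\sqrt{\gamma/2}\int_{\theta_0}^{\pi/2}(\sin^2\theta-\sin^2\theta_0)\,d\theta$. The integral is at most $\pi/4$. ∎

By (b), $\sigma_A'$ is the number of atoms that the DAD adds to the background. By (c), this number is positive when $g\ge g_B$, whereas an ordinary dark soliton removes atoms.

The next lemma shows that bringing opposite DADs together costs energy at every distance. This was seen numerically for a symmetric mixture in Ref. [13]. We write $\sigma_j$ for $\sigma_A$ or $\sigma_B$ according to the type of the $j$-th point.

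**Lemma 2.** *Let $(u,v)$ be nonnegative and let $y_1<\dots<y_k$ have alternating types. Suppose that $u=0$, $v\ge b$ at the points of type A, and $v=0$, $u\ge a$ at those of type B. Then $\mathcal E_\tau(u,v)\ge\sum_j\sigma_j$, with strict inequality if $k\ge2$ and the energy is finite.*

*Proof.* By even reflection, a half-line ending at a zero of $u$ carries energy at least $\sigma_A/2$. Equality holds only for half of the isolated DAD. The same is true for B. This handles the two outer half-lines.

Consider a gap from an A point to a B point, and let $w=(u,v)$ and $w_0=(a,b)$. The pair $w\wedge w_0$ has vanishing first component at the A point and equals $w_0$ at the B point. Extend it by $w_0$ to a half-line. By Lemma 1(a) it is not half of the isolated DAD, so its energy exceeds $\sigma_A/2$.

Likewise, the energy of $w\vee w_0$ in the gap exceeds $\sigma_B/2$. As $w_0$ has zero energy, Eq. (4) shows that the gap carries more than $(\sigma_A+\sigma_B)/2$. Summing over the gaps finishes the proof. ∎

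### C. Alternating arrays in a weak trap

Now let $V=\varepsilon^2x^2$ with $\mu_A,\mu_B$ fixed, and put $S=\sigma_A+\sigma_B$. We use the following condition.

**(C)** For some $\bar\tau>0$, every $\tau\in[0,\bar\tau]$ is mixed, $\sigma_A'>0$ on $[0,\bar\tau]$, and $S_*:=\min_{[0,\bar\tau]}S<S(\bar\tau)$.

Treating the local soliton energy as a potential goes back to Ref. [5]. Under (C), a DAD of type A lowers its energy by moving inward, and so presses against a DAD of type B on its inner side. By Lemma 2 the two resist being brought together, and the pair settles where $S$ is minimal.

**Theorem 3.** *Assume (C). Let $N\ge3$ be odd, or let $N\ge2$ be even and $S(0)>S_*$. For all sufficiently small $\varepsilon$ there is a stationary alternating array of $N$ DADs. It is a local minimizer of $F$. Its BdG system has at least $N-2$ positive real eigenvalues, and exactly $N$ if $L_+$ is invertible.*

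*Proof.* We obtain local minimizers from a limiting problem, in the spirit of Kohn and Sternberg [23]; see Ref. [24] for trapped domain walls. It suffices to prove the result along a subsequence of any given sequence $\varepsilon\to0$.

*Step 1: the limiting problem.* For $N=2m+1$, take the types $ABA\cdots A$ and the interval $I=[-\sqrt{\bar\tau},\sqrt{\bar\tau}]$. For $N=2m$, take $BA\cdots BA$ and $I=[0,\sqrt{\bar\tau}]$. Let $\Sigma_*$ be the minimum of
$$
\Sigma(X)=\sum_j\sigma_j(X_j^2)
$$
over $X_1\le\dots\le X_N$ in $I$. We claim that at every minimizer all $X_j$ are interior to $I$.

Pair each B with its right neighbor if $X_j\ge0$, and with its left neighbor otherwise. The ordering ensures that distinct B's have distinct partners. Each partner is at least as far from the origin as its B. Since $\sigma_A$ is increasing, each pair contributes at least $S_*$. Thus $\Sigma\ge mS_*$ for even $N$, and $\Sigma\ge mS_*+\sigma_A(0)$ for odd $N$.

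These bounds are attained. Place all pairs at a point $X\ge0$ with $S(X^2)=S_*$ and, for odd $N$, the first A at the origin. Conversely, equality forces the unpaired A to sit at the origin, and each pair to share a value of $X^2$ that minimizes $S$. The assumptions on $S$ now give the claim.

*Step 2: a constrained minimization.* Let $\rho(\tau)\in[0,\infty)^2$ minimize $(\tau-\mu_A)\rho_A+(\tau-\mu_B)\rho_B+Q(\rho)$. These Thomas-Fermi densities are the projection of $G^{-1}(\mu_A-\tau,\mu_B-\tau)^T$ onto the quadrant in the metric $G$. They are therefore Lipschitz in $\tau$. They vanish for large $\tau$ and equal $(a^2,b^2)$ for mixed $\tau$. Up to an additive constant, $F$ equals
$$
E_\varepsilon=\int\big[u'^2+v'^2+Q(u^2-\rho_A,v^2-\rho_B)+\ell_Au^2+\ell_Bv^2\big]dx. \tag{11}
$$
Here $\ell_j=\tau-\mu_j+(G\rho)_j\ge0$ and $\ell_j\rho_j=0$, all evaluated at $\tau=\varepsilon^2x^2$. The integrand is nonnegative.

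Put $\bar u=\rho_A(\rho_A+\varepsilon^{2/3})^{-1/2}$ and define $\bar v$ similarly. Then $\bar u'$, $\bar v'$, $\bar u^2-\rho_A$ and $\bar v^2-\rho_B$ are $O(\varepsilon^{2/3})$, with support of length $O(1/\varepsilon)$. Hence
$$
E_\varepsilon(u_0,v_0)\le E_\varepsilon(\bar u,\bar v)=O(\varepsilon^{1/3}). \tag{12}
$$

We minimize $E_\varepsilon$ jointly over nonnegative $(u,v)\in\mathcal H^2$ and points $x_1\le\dots\le x_N$ with $\varepsilon x_j\in I$, subject to
$$
\begin{aligned}
u(x_j)=0,\quad v(x_j)&\ge b(\varepsilon^2x_j^2)&&\text{for type A},\\
v(x_j)=0,\quad u(x_j)&\ge a(\varepsilon^2x_j^2)&&\text{for type B}.
\end{aligned} \tag{13}
$$
The constraints are closed under uniform convergence, so the direct method gives a minimizer.

For an upper bound, take a minimizer $X$ of $\Sigma$ and set $x_j=X_j/\varepsilon+j\varepsilon^{-1/2}$. Approximate the normalized isolated DAD $(f,h)$ at $\tau=X_j^2$ in $H^1$ by a pair equal to $(1,1)$ outside a bounded interval, keeping its zero and its strict hump. Multiply $(\bar u,\bar v)$ by these pairs, centered at the $x_j$. The result is admissible for small $\varepsilon$. Letting $\varepsilon\to0$ and then refining the approximation, we get
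$$
\limsup_{\varepsilon\to0}\,\min E_\varepsilon\le\Sigma_*. \tag{14}
$$

*Step 3: the inequality constraints are inactive.* Pass to a subsequence of minimizers along which $\varepsilon x_j\to X_j$ and each gap $x_{j+1}-x_j$ either converges or tends to infinity. This divides the points into clusters.

Translated to any cluster, the minimizers are bounded in $H^1_{\rm loc}$ by Eqs. (11) and (14). Along a further subsequence they converge weakly and locally uniformly. The limit satisfies the hypotheses of Lemma 2 with $\tau=X_j^2$; its marked points are distinct by Eq. (13). Lower semicontinuity and the nonnegativity of the integrand give
$$
\Sigma_*\ \ge\sum_{\rm clusters}\mathcal E_{X_j^2}(\text{limit})\ \ge\ \Sigma(X)\ \ge\ \Sigma_* .
$$
All these inequalities are therefore equalities. By Lemma 2, every cluster is a single point and its limit is an isolated DAD. By Step 1, every $X_j$ is interior to $I$.

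The same compactness argument, with Eq. (12), shows that $(u_0,v_0)$ converges to the constant $(a,b)$ near each $x_j$. Lemma 1(a) then provides $r>0$ with the following properties for small $\varepsilon$.

- The intervals $[x_j-r,x_j+r]$ are disjoint and interior to $I/\varepsilon$.
- The dark component is positive at both ends of its interval.
- Throughout the interval, the other component strictly exceeds both its Thomas-Fermi amplitude and its ground state.

*Step 4: stationarity.* Reverse the sign of $u$ across each A point and the sign of $v$ across each B point. This leaves the energy unchanged. Add any perturbation that is small in $\mathcal H^2$, hence uniformly small. The dark component still changes sign in each interval, and the hump inequalities persist. The moduli of the perturbed pair are thus admissible in Eq. (13), with new points, and have the same energy as that pair.

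The signed pair is consequently an unconstrained local minimizer of $F$, and it solves Eq. (2). Its zeros are simple, so they occur only where a sign was reversed. By Step 3, it is an alternating array of $N$ DADs.

*Step 5: instability.* We use Grillakis' argument [25]. Local minimality gives $L_+\ge0$, while $L_-$ has $N$ negative eigenvalues. The Wronskian $y\cdot\tilde y'-y'\cdot\tilde y$ of two elements of $\ker L_+$ is constant, hence zero. The kernel is thus an isotropic subspace of the four-dimensional space of solutions, and has dimension at most two.

Let $\Pi$ project onto $(\ker L_+)^\perp$, and consider $\langle z,L_-z\rangle/\langle z,L_+^{-1}z\rangle$ on the range of $\Pi$. This quotient is bounded below, since $L_+-L_-$ is bounded and $\|z\|^4\le\langle z,L_+z\rangle\langle z,L_+^{-1}z\rangle$. Its min-max values are eigenvalues, by the compactness of $\mathcal H\subset L^2$. At least $N-2$ of them are negative, and exactly $N$ if the kernel is trivial.

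Each negative value gives a solution of $\Pi L_-z=-\lambda^2L_+^{-1}z$ with $\lambda>0$. With $y=L_-z/\lambda$, the function $e^{\lambda t}(y,z)$ solves Eq. (5). When $L_+$ is invertible, every positive eigenvalue arises in this way. ∎

### D. The rubidium mixture

It remains to identify mixtures that satisfy (C).

**Theorem 4.** *Suppose that $g_B\le g<\sqrt{g_Ag_B}$ and that $\tau=0$ is mixed. Then (C) holds. If $g=g_B$ and the central amplitudes satisfy*
$$
\sqrt{g/g_A}\;b^3\ge(3\pi/8-1)\,a^3, \tag{15}
$$
*then also $S(0)>S_*$. Both conclusions persist under small changes of $g_A,g_B,g,\mu_A,\mu_B$.*

*Proof.* The assumptions imply $g<g_A$, so
$$
\partial_\tau a^2=(g-g_B)/D\ge0,\qquad \partial_\tau b^2=-(g_A-g)/D<0 .
$$
The nonnegative mixed values therefore form an interval $[0,\tau_1)$. As $\tau\to\tau_1$, we have $b^2=O(\tau_1-\tau)$ and $a\to a_1>0$. By Lemma 1(c,d), $\sigma_A$ increases to a finite limit $\sigma_1$.

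We claim that $\sigma_A'\ge\kappa>0$ near $\tau_1$ for some constant $\kappa$. Otherwise, by Lemma 1(c), $\varphi=v'/v\to0$ in $L^2$ along a sequence $\tau\to\tau_1$. The energies are bounded, so a subsequence of isolated DADs converges locally uniformly. The limit has $u(0)=0$ and $\int Q(u^2-a_1^2,v^2)<\infty$.

Since $v'=\varphi v\to0$ locally in $L^2$, the limiting $v$ is constant. It is zero because the energy is finite. Passing to the limit in Eq. (10) in the sense of distributions gives $u^2\equiv a_1^2$. This contradicts $u(0)=0$ and proves the claim.

Lemma 1(d) gives $\sigma_B=O(b^3)$. Hence $S(\tau)\to\sigma_1$ as $\tau\to\tau_1$, while
$$
S(\tau)\le\sigma_1-\kappa(\tau_1-\tau)+C(\tau_1-\tau)^{3/2}<\sigma_1
$$
for $\tau$ close to $\tau_1$. Choosing $\bar\tau$ close enough to $\tau_1$ gives (C), with $S_*<\sigma_1$.

If $g=g_B$, then $a$ is independent of $\tau$ and $D=g\gamma$. Lemma 1(d) yields
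$$
\sigma_1\le\pi a^3\sqrt{\gamma/2},\qquad S(0)\ge\tfrac83\big(a^3+\sqrt{g/g_A}\,b^3\big)\sqrt{\gamma/2},
$$
with $b$ taken at $\tau=0$. Equation (15) then gives $S(0)\ge\sigma_1>S_*$.

Finally, all the conditions obtained are strict inequalities on a compact interval. They are open by Lemma 1(b). ∎

The experiment of Ref. [12] uses the states $A=|1,-1\rangle$ and $B=|2,-2\rangle$ of $^{87}$Rb. Their scattering lengths are $a_{AA}=100.40$ and $a_{BB}\approx a_{AB}=98.98$ Bohr radii [16]. This corresponds to $g_A=1.004$ and $g_B=g=0.9898$, so Theorem 4 applies. At the trap center,
$$
a^2=\frac{\mu_A-\mu_B}{g_A-g},\qquad a^2+b^2=\frac{\mu_B}{g}.
$$
Every mixed center thus supports alternating arrays of any odd length in a sufficiently weak trap. If $b^2\ge a^2/3$, then Eq. (15) holds and all even lengths occur too. This covers the balanced mixture.

For example, take $\mu_B=3.4$ as in Ref. [12]. Arrays of every odd length occur for $3.4<\mu_A\le3.448$, and arrays of every length for $3.4<\mu_A\le3.436$.

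## V. Conclusions

We have shown that stationary alternating DAD arrays exist, with arbitrarily many solitons, on an open set of parameters that includes the couplings of the $^{87}$Rb experiment. Their proposed absence is thus not a general property of miscible mixtures. It does hold near equal chemical potentials when $g_{AB}<\min(g_{AA},g_{BB})$, for every single-well trap and every number of solitons. The mechanism behind existence is the excess of atoms carried by one type of DAD.

The two families constructed here also differ spectrally. When nondegenerate, the sorted arrays of Theorem 1 obey the count (6) and have $N$ anomalous modes if stable. The alternating arrays of Theorem 3 have $N$ exponentially growing modes instead.

Several questions remain. The constant $\delta$ in Theorem 2 and the threshold on $\varepsilon$ in Theorem 3 are not explicit. Our results therefore do not decide alternation at the particular values $\mu_A=3.5$, $\mu_B=3.4$ and trap ratio $0.1$ simulated in Ref. [12]. They also do not locate the instability windows of sorted arrays reported there. It would be useful to find the boundary between the regimes of Theorems 2 and 3, and to compute the growth rates of alternating arrays for comparison with experimental lifetimes. A further question is whether a similar excess of atoms can bind vortex-antidark states of opposite types in two dimensions.
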